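# Unitary Dual-Resonance S-matrices with Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smearing the Veneziano amplitude over its Regge slope was recently found to give scalar amplitudes that obey partial-wave unitarity, on the evidence of numerical samples and asymptotic limits. We extend this construction to gravity and replace the evidence by a proof. In $5\le D\le10$ dimensions we write a four-graviton amplitude as a single integral of the Virasoro–Shapiro amplitude. At small but finite coupling it is crossing symmetric, maximally analytic and polynomially bounded at fixed $t<0$, and it obeys $|S_\ell(s)|\le1$ at every energy and every spin. It has the graviton pole, its second-sheet poles have the spins and relative residues of the closed superstring, and it can be made arbitrarily close to the tree-level string amplitude. The same estimates prove unitarity of the original scalar models at small coupling.

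---

Dual-resonance amplitudes [1,2] combine crossing symmetry and Regge behavior with an infinite tower of resonances. The gravitational example is the Virasoro–Shapiro amplitude. With maximal supersymmetry, two-to-two scattering of the graviton multiplet is fixed by one symmetric function $A(s,t,u)$, where $s+t+u=0$, and two-particle unitarity reduces to that of $T=8\pi G\,s^4A$ [3,4]. At tree level in string theory,
$$
A=\frac{R(s,t,u)}{stu},\qquad R(s,t,u)=\frac{\Gamma(1-s)\Gamma(1-t)\Gamma(1-u)}{\Gamma(1+s)\Gamma(1+t)\Gamma(1+u)} .\tag{1}
$$
The poles lie on the real axis, so (1) violates **full unitarity**. As in [5], this term means the partial-wave inequalities $|S_\ell(s)|\le1$.

An old remedy is to smear over the Regge slope [6]. De Rham, Tolley, Wang and Zhou [5] recently showed how to choose the smearing of the Veneziano amplitude so as to obtain second-sheet resonances together with full unitarity. Two gaps remain. First, their unitarity check consists of a numerical scan and separate asymptotic limits, which do not cover all $s$ and $\ell$. Second, the massless particle exchanged in their models is a scalar. This restriction is essential: the partial waves of a smeared version of (1) still grow almost linearly in $s$, and this growth is usually cured by eikonal resummation [7,8].

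Other approaches to gravity leave the second gap open. Deformations of (1) such as [9] have positive residues but keep their real poles. The numerical bootstrap [3,4] imposes $|S_\ell|\le1$ at finitely many energies and spins. String loop corrections have been resummed numerically into the poles, at one loop and over a finite energy range [10]. To our knowledge, no amplitude with a graviton pole has been proved to satisfy crossing, maximal analyticity, polynomial boundedness and full unitarity together.

In this Letter we construct such an amplitude, and it is a dual-resonance amplitude. We let the smearing weight depend on $stu$, which moves the absorption associated with graviton exchange to impact parameters that grow with energy. We then close the first gap as well. The slope integral, and the use of a pole in the weight to create resonances, come from [5,6]. Proving unitarity by bounding partial waves from above and their imaginary parts from below is a strategy used for massive theories by Atkinson and Kupsch (see [11]).

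**Unitary dual models with gravity:** We choose units in which the smallest slope is $1$. Fix $y_0>1$ and $0<\gamma<y_0/3$, and define
$$
c(y)=\frac{2\left[(y-y_0)^2+\gamma^2\right]}{\gamma^2},\qquad \phi(y)\propto\frac{(y-1)e^{-y^2}}{c(y)},\qquad \int_1^\infty dy\,\phi(y)=1 .\tag{2}
$$
Our amplitude is
$$
A=\frac{U}{stu},\qquad U=\int_1^\infty dy\,\phi(y)\,K(y,q)\,R(ys,yt,yu),\qquad q=\frac{\sqrt{-s}\sqrt{-t}\sqrt{-u}}{\Lambda^3},\tag{3}
$$
where
$$
K=F+(1-F)J^{c(y)},\qquad F=(1+q)^{-3/2},\qquad J=\epsilon\,(1+\sqrt q)^{-3}.\tag{4}
$$
Here $0<\epsilon\le e^{-15}$, all roots are principal, and $\log J=\log\epsilon-3\log(1+\sqrt q)$. The form factor $F$ unitarizes graviton exchange. The small second term makes $K=1$ at the pole $y_*=y_0+i\gamma$ of $\phi$, so that each resonance level has finitely many spins.

Write $d=D-2$, $x=-t/s$, $z=1-2x$, $\xi=x(1-x)$ and $L=\ell+1$. In the normalization of [5], $S_\ell=1+ia_\ell$ with
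$$
a_\ell=\frac{2^{d-2}s^{d/2-1}}{(16\pi)^{d/2}\Gamma(d/2)}\langle T\rangle_\ell,\qquad \langle f\rangle_\ell=\int_0^1dx\,\xi^{d/2-1}P_\ell(z)f ,\tag{5}
$$
and $P_\ell(z)={}_2F_1(-\ell,\ell+d-1;d/2;x)$. Only even $\ell$ contribute. Full unitarity holds if $\operatorname{Im}a_\ell>0$ and $Q_\ell\equiv|a_\ell|^2/(2\operatorname{Im}a_\ell)\le1$.

**Theorem 1.** *Let $5\le D\le10$. There are positive constants $\epsilon,\Lambda_0,\kappa$, depending only on $D,y_0,\gamma$, such that the following hold whenever $\Lambda\ge\Lambda_0$ and $0<G\Lambda^3\le\kappa$.*

1. *$A$ is symmetric in $s,t,u$, obeys Schwarz reflection, and is holomorphic for $s,t,u\notin[0,\infty)$.*
2. *In the physical region, $stu\,A\to1$ as $t\to0$ at fixed $s$, and as $s\to0$ at fixed angle. In particular, $T$ has the graviton pole $8\pi Gs^2/(-t)$.*
3. *$|S_\ell(s)|\le1$ for all $s>0$ and all even $\ell$.*
4. *At fixed $t<0$, $T=O(|s|^{1/2+2t})$ as $|s|\to\infty$, uniformly in the cut plane.*
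5. *Continued through $0<s<1$ into $-\pi/8<\arg s<0$, the partial waves are meromorphic, with poles only at $s_n=n/y_*$, $n\ge1$. Up to one common factor, the pole terms are those of the tree amplitude with slope $y_*$. The highest spin at level $n$ is exactly $2n-2$.*

The theorem also covers identical scalars, which is the setting of [5]. Their amplitude is $4\pi G(s^4+t^4+u^4)A=T\,(3+z^2)^2/16$. By the recurrence
$$
(2\ell+d-1)\,zP_\ell=(\ell+d-1)P_{\ell+1}+\ell P_{\ell-1},\tag{6}
$$
its partial waves are convex combinations of those of $T$, so they lie in the unitarity disc. Its leading resonances lie on the line $\ell=2+2y_*s$, which passes through the graviton.

We use one external result. Near $s=n$ at fixed $x$,
$$
R\simeq\frac{n\,\xi\,\rho_n^2}{n-s},\qquad \rho_n(x)=\prod_{j=1}^{n-1}\Big(1-\frac{nx}{j}\Big).\tag{7}
$$
For $D\le10$ and all $n,\ell$,
$$
\langle\rho_n\rangle_\ell\ge0,\qquad\langle\rho_n^2\rangle_\ell\ge0 .\tag{8}
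$$
This follows from the superstring no-ghost theorem. It was proved directly by Mansfield [12], who extended the $D\le6$ proof of [13].

**Proving full unitarity:** Below, $X\lesssim Y$ means $X\le{\rm const}\cdot Y$ with a constant independent of $s,\ell,x,\Lambda,G,\epsilon$, and $\asymp$ means that this holds in both directions.

In the physical region,
$$
T=8\pi G\,s\,U/\xi,\qquad q=-i\sqrt{\lambda\xi},\qquad\lambda=s^3/\Lambda^6 .
$$
The prescription $s+i0$ is implemented by rotating the $y$ contour to the ray $\mathcal C$ given by $y=1+re^{i\vartheta}$, $r>0$, with $\tan\vartheta=\gamma/(2y_0)$ (Appendix A). Then
$$
U=F\mathcal R+(1-F)\mathcal E,\qquad \mathcal R=\int_{\mathcal C}dy\,\phi R,\qquad\mathcal E=\int_{\mathcal C}dy\,\phi RJ^{c(y)},\tag{9}
$$
where $R$ stands for $R(ys,yt,yu)$. Appendix A also gives
$$
\operatorname{Im}\langle\mathcal R/\xi\rangle_\ell=\frac\pi s\sum_{n>s}n\,\phi(n/s)\langle\rho_n^2\rangle_\ell\ \ge0 .\tag{10}
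$$
This sum is continuous in $s$ and strictly positive, since $\langle\rho_n^2\rangle_\ell>0$ for all large $n$ at fixed even $\ell$ (Appendix C).

The difficulty is that multiplication by the complex function $F$ could destroy this positivity. To control it, we compare $\mathcal R$ with a real superposition of Gaussians,
$$
g=\int_1^\infty dy\,\phi(y)\,e^{-2y\omega\xi},\qquad\omega=s\log(2+s).\tag{11}
$$
The $\ell$-th partial wave probes angles up to $x_0=1/(\omega+L^2)$. The sizes of $F$, $1-F$ and $\operatorname{Im}F$ are described, respectively, by
$$
m_0(w)=\min(1,w^{-3/4}),\qquad m_1(w)=\min(w^{1/2},1),\qquad m_2=m_0m_1 ,
$$
evaluated at $w=\lambda x$. Define
$$
I_j=\int_0^{x_0}dx\,x^{d/2-2}\,m_j(\lambda x).\tag{12}
$$
If $\lambda x_0\le1$, then $I_1=I_2$. If $\lambda x_0\ge1$, then $I_0\lesssim I_2$, because the two integrands agree for $x>1/\lambda$ and have comparable integrals over $x<1/\lambda$.

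Appendices B and C prove three estimates.

**(a)** For all $s,\ell$,
$$
|\langle U/\xi\rangle_\ell|\lesssim I_0,\qquad |\langle(U-\mathcal R)/\xi\rangle_\ell|\lesssim I_1,\qquad|\langle(1-F)\mathcal E/\xi\rangle_\ell|\lesssim\epsilon I_2 .
$$

**(b)** For every $\eta>0$ there is a set $\mathcal K=\{s_1\le s\le s_2,\ \ell\le\ell_0\}$, with $s_1>0$ and independent of $\Lambda$ and $\epsilon$, outside which
$$
|\langle F(\mathcal R-g)/\xi\rangle_\ell|\le\eta I_0,\qquad|\langle(1-F)(\mathcal R-g)/\xi\rangle_\ell|\le\eta I_1 .
$$

**(c)** For all $s$ and even $\ell$, $\ \operatorname{Im}\langle Fg/\xi\rangle_\ell\gtrsim I_2$.

Outside $\mathcal K$, we decompose
$$
F\mathcal R=\begin{cases}Fg+F(\mathcal R-g), & \lambda x_0\ge1,\\[2pt] Fg-(1-F)(\mathcal R-g)+(\mathcal R-g),&\lambda x_0\le1 .\end{cases}
$$
In either case, (b) bounds the contribution of the second term to $\langle U/\xi\rangle_\ell$ by a constant times $\eta I_2$. The third term in the lower line contributes a nonnegative imaginary part, by (10) and because $g$ is real. We fix $\eta$ and $\epsilon$ so small that (c) dominates both the second term and the $\mathcal E$ term in (a). This gives
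$$
\operatorname{Im}\langle U/\xi\rangle_\ell\gtrsim I_2\tag{13}
$$
outside $\mathcal K$, for every $\Lambda$.

On $\mathcal K$, the sum (10) has a positive minimum that does not depend on $\Lambda$. On the other hand, $I_2\le I_1\lesssim s_2^{3/2}\Lambda^{-3}$ there. The second bound in (a) therefore shows that (13) also holds on $\mathcal K$ once $\Lambda\ge\Lambda_0$.

Combining (13) with (a) gives $Q_\ell\lesssim Gs^{d/2}I_0^2/I_2$. There are again two cases.

- If $\lambda x_0\le1$, then $I_0\asymp x_0^{d/2-1}$ and $I_2\asymp\lambda^{1/2}x_0^{(d-1)/2}$.
- If $\lambda x_0\ge1$, then $I_0^2/I_2\lesssim I_0\le x_0^{(d-3)/2}\int_0^\infty dx\,x^{-1/2}m_0(\lambda x)$, where we used $d\ge3$. The last integral equals $6\lambda^{-1/2}$.

In both cases $I_0^2/I_2\lesssim\lambda^{-1/2}x_0^{(d-3)/2}$. Hence, for all $s>0$ and all even $\ell$,
$$
\boxed{\;Q_\ell(s)\lesssim G\Lambda^3\Big[\log(2+s)+\frac{(\ell+1)^2}{s}\Big]^{-(D-5)/2}\;}\tag{14}
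$$
The bracket exceeds $\log2$, so $Q_\ell\le1$ when $G\Lambda^3\le\kappa$ for a small enough $\kappa$. This proves part 3.

The mechanism is easiest to see in impact parameter $b\simeq2\ell/\sqrt s$. The form factor suppresses momentum transfers above $\Lambda^3/s$. The Born phase $Gs/b^{D-4}$ is therefore cut off at $b\sim s/\Lambda^3$, where it is of order $G\Lambda^3b^{5-D}$.

**Locality:** Fix $t<0$ and let $|s|\to\infty$. By crossing and Schwarz reflection we may take $\operatorname{Im}s>0$ and $\operatorname{Re}s\ge\operatorname{Re}u$, so that the contour $\mathcal C$ can be used. In Eq. (A3), the logarithm of the first factor is
$$
2y\left[-t\log(-t/s)+(s+t)\log(1+t/s)\right]=2y\left[t\log|s|+O(1)\right].
$$
Since $\operatorname{Re}y\ge1$, the bounds of Appendix A give $R=O\big((1+1/r)|s|^{2t}e^{O(|y|)}\big)$, which is integrable against $\phi$. Also $|\arg q|\le\pi/2$ and $|q|$ grows like $|s|$, so (A1) gives $K=O(|s|^{-3/2})$. This proves part 4.

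Thus $T/s^2\to0$ for all $t<0$, as expected of gravitational amplitudes [14]. The fixed-$t$ dispersion relation needs no subtractions for $A$ when $t<0$, or for $T$ when $t<-1/4$. The $s$- and $u$-channel singularities then determine the amplitude with no added $t$-channel term, which is the statement of channel duality.

**Maximal analyticity:** Let $s,t,u\notin[0,\infty)$. The arguments of $-s,-t,-u$ lie in $(-\pi,\pi)$. They cannot all be positive or all be negative, because the three numbers sum to zero. Their sum therefore lies in $(-2\pi,2\pi)$, so $q\notin(-\infty,0]$.

It follows that $K$ is holomorphic, and that $|J^{c(y)}|\le1$ for real $y$. The function $R(ys,yt,yu)$ is holomorphic too. By Stirling's formula it is bounded by $e^{O(y\log(2+y))}$, uniformly on compact subsets of the domain. The Gaussian in $\phi$ makes (3) converge locally uniformly. Symmetry and Schwarz reflection are manifest, so part 1 follows. We can afford a Gaussian tail, unlike [5], because $\operatorname{Im}F$ supplies the long-range absorption.

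In both limits of part 2, $R\to1$ and $K\to1$ for each $y\in\mathcal C$. Dominated convergence, using (A4), gives $U\to1$. Part 5 is proved in Appendix D.

**The string limit:** For real $y$ we have $|K-1|\le2|1-F|$. This tends to zero as $\Lambda\to\infty$, uniformly in $\gamma$ and $\epsilon$. As $\gamma\to0$, the weight $\phi$ concentrates at $y_0$. Its mass outside any fixed neighborhood of $y_0$ is $O(\gamma)$, even after multiplication by $e^{O(y\log(2+y))}$. Taking $\gamma$ small, then $\Lambda$ large, and then $G\le\kappa/\Lambda^3$, we obtain the following.

**Corollary.** *Let $5\le D\le10$. On any compact subset of $\{s,t,u\notin[0,\infty)\}$, the tree amplitude $R(y_0s,y_0t,y_0u)/(stu)$ can be approximated to any accuracy by a function $A$ that has all the properties in Theorem 1 for every sufficiently small $G$.*

**Dual models without gravity:** The scalar amplitudes of [5] are
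$$
\mathcal M=\int_1^\infty dy\,\varphi(y)\,W,\qquad\varphi(y)=C\Big(1-\frac1y\Big)^{\beta}\frac{\gamma^2\,y^{2-p}}{(y-y_0)^2+\gamma^2},\tag{15}
$$
where $W=V(ys,yt)+V(ys,yu)+V(yt,yu)$ and $V(s,t)=\Gamma(-s)\Gamma(-t)/\Gamma(-s-t)$. Their partial waves are given by (5) with $T$ replaced by $\mathcal M$.

**Theorem 2.** *Let $7\le D\le10$, $0<p\le D/2-3$, $\beta>0$, $y_0>1$ and $\gamma>0$. For all sufficiently small $C>0$, the amplitude (15) obeys $|S_\ell(s)|\le1$ for every $s>0$ and every even $\ell$.*

The proof is in Appendix E. The threshold analysis of [5] shows that $p\le D/2-3$ is necessary. Theorem 2 shows that it is also sufficient at small coupling. For $D=10$ the theorem includes the whole range $1<p\le2$ considered in [5].

**Discussion:** Crossing, maximal analyticity, polynomial boundedness and full unitarity are compatible with a graviton pole and a closed-string tower of resonances. These conditions alone do not force eikonalization. Indeed $|a_\ell|\le2Q_\ell$, so for $D>5$ Eq. (14) gives $S_\ell\to1$ as $s\to\infty$, uniformly in $\ell$.

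The results have three limitations. As in [5], unitarity means the inequality, and we do not construct the inelastic channels. The constants have not been evaluated, so Theorem 2 does not certify the particular near-saturating value of $C$ quoted in [5]. Finally, the first low-energy correction to supergravity in (3) is of relative order $q$. It is $O(G)$ if we take $\Lambda^3=\kappa/G$, but it is not the one-loop supergravity term. Our amplitudes therefore do not test the bounds on the $R^4$ coefficient in [3,4]. A natural next step is to find a form factor that reproduces the supergravity loops.

## A. Contour rotation and uniform bounds

**The weight.** Write $y=y_0+a+ib$ in the wedge $|\arg(y-1)|\le\vartheta$. Then $|b|\le\gamma(|a|+y_0)/(2y_0)$, so $b^2\le(a^2+\gamma^2)/2$. This gives
$$
\operatorname{Re}c\ge\frac{a^2+\gamma^2}{\gamma^2}\ge1,\qquad|\operatorname{Im}c|=\frac{4|ab|}{\gamma^2}\le3\operatorname{Re}c .
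$$
In particular, $\phi$ has no pole in the wedge. Since $\operatorname{Re}\sqrt q>0$, we have $|\operatorname{Im}\log J|\le3\pi/2$ and $|J|\le\epsilon\min(1,|q|^{-3/2})$. Using $9\pi/2<15$,
$$
|J^{c}|\le(e^{15}|J|)^{\operatorname{Re}c}\le e^{15}\epsilon\,\min(1,|q|^{-3/2}).\tag{A1}
$$

**The kernel.** In the sector $|\arg\tau|\le3\pi/4$, define
$$
\Gamma(1+\tau)=\tau^\tau e^{-\tau}k(\tau),\qquad h(\tau)=k(\tau)^2\,\frac{1-e^{2\pi i\tau}}{-2\pi i\tau}.\tag{A2}
$$
Stirling's formula gives $|k|\asymp(1+|\tau|)^{1/2}$, with $k\to1$ at the origin and $k^2\sim2\pi\tau$ at infinity. Therefore:

- $h\to1$ as $\tau\to0$, and $h\to i$ as $\operatorname{Im}\tau\to+\infty$;
- $|h|\lesssim e^{2\pi\max(0,-\operatorname{Im}\tau)}$;
- $1/|h|\lesssim1$ for $|\tau|\le1/2$, and $1/|h|\lesssim1+1/\operatorname{Im}\tau$ for $\operatorname{Im}\tau>0$.

The reflection formula reads $\Gamma(1+\tau)/\Gamma(1-\tau)=\tau^{2\tau}e^{-(2+i\pi)\tau}h(\tau)$. Setting $\sigma=ys$, $\tau_1=-yt$ and $\tau_2=-yu=\sigma-\tau_1$, we obtain the exact identity
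$$
R=\Big(\frac{\tau_1^{\tau_1}\tau_2^{\tau_2}}{\sigma^\sigma}\Big)^{2}\,\frac{h(\tau_1)h(\tau_2)}{h(\sigma)} .\tag{A3}
$$

Suppose that $t<0$, $\operatorname{Im}s>0$ and $\arg(s+t)\le2\pi/3$. Since $\vartheta<\pi/12$, the variables $\sigma,\tau_1,\tau_2$ stay in the upper half of the sector when $y$ is in the upper half of the wedge. There $R$ has no poles and grows at most exponentially in $|y|$, so the contour can be rotated to $\mathcal C$.

On $\mathcal C$ we have $\operatorname{Im}\sigma\ge r|s|\sin\vartheta$, and $|\sigma|\ge1/2$ implies $|s|\ge1/(2+2r)$. Hence $1/|h(\sigma)|\lesssim1+1/r$ for all these $s$. The zero of $\phi$ at $y=1$ cancels the factor $1/r$. We may therefore take the limit $s+i0$ under the integral.

**Complex angles.** For $0<x\le1/2$, let
$$
f^*(x)=\sup_{|x'-x|\le\delta x}|f(x')| ,
$$
where $\delta$ is a small fixed number. Take $s>0$ and $\tau_1=\sigma x'$. The first factor of (A3) is $e^{-2\sigma H(x')}$, with $H(x)=-x\log x-(1-x)\log(1-x)$. We have
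$$
H(x)\ge x\log\frac1x,\qquad |H(x')-H(x)|\lesssim\delta\,x\log\frac1x,\qquad-\operatorname{Im}\tau_{1,2}\le\delta|\sigma|x .
$$
Also $0\le\arg\sigma\le\vartheta$ and $|\sigma|\ge s$. For small $\delta$ and any fixed $N$, it follows that
$$
R^*(x)\lesssim(1+1/r)\,e^{-sx\log(1/x)}\lesssim(1+1/r)(1+\omega x)^{-N}.\tag{A4}
$$
For the second step, note that $sx\log(1/x)\ge\omega x/2$ if $x\le(2+s)^{-1/2}$. Otherwise $sx\log(1/x)\ge s(2+s)^{-1/2}\log2$, while $1+\omega x\le(2+s)^2$.

**The discontinuity.** Take $s>0$ and $0<x<1$, and let $\psi$ be bounded and holomorphic in the wedge. By (A3) and Schwarz reflection, $R$ is bounded on the cross-sections $\operatorname{Re}(ys)=n+1/2$ of the wedge. Closing the contour along these and using (7),
$$
\Big(\int_{\mathcal C}-\int_{\bar{\mathcal C}}\Big)dy\,\phi R\psi=\frac{2\pi i}{s}\sum_{n>s}n\,\xi\rho_n^2\,\phi(n/s)\,\psi(n/s),\tag{A5}
$$
where $\bar{\mathcal C}$ is the conjugate ray. The sum converges uniformly in $x$, because (8) and $\rho_n(0)=1$ imply $|\rho_n|\le1$. The choice $\psi=1$ gives (10).

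## B. Upper bounds on partial waves

**A general bound.** Let $f(x)=f(1-x)$ be holomorphic on the discs that define $f^*$. Then, for any fixed $N$,
$$
|\langle f\rangle_\ell|\lesssim\int_0^{1/2}dx\,\frac{x^{d/2-1}f^*(x)}{(1+L^2x)^{N}} .\tag{B1}
$$
To prove this, take a smooth $\chi$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Split $f=(1-\chi)f+\chi f$, with $\chi=\chi(L^2\xi)$. The first piece is supported where $L^2\xi\le2$, and $|P_\ell|\le1$ suffices for it.

The second piece has compact support in $(0,1)$ and vanishes if $\ell=0$. The operator $\mathcal L=\xi\partial_x^2+\frac d2(1-2x)\partial_x$ is symmetric for the measure in (5), and $\mathcal LP_\ell=-\ell(\ell+d-1)P_\ell$. Hence
$$
\langle\chi f\rangle_\ell=[-\ell(\ell+d-1)]^{-N}\langle\mathcal L^N(\chi f)\rangle_\ell .
$$
For $x\le1/2$, Cauchy's estimates give $|\partial_x^j(\chi f)|\lesssim x^{-j}f^*$. The coefficient of $\partial_x^j$ in $\mathcal L^N$ is $O(x^{\max(j-N,0)})$, so $|\mathcal L^N(\chi f)|\lesssim x^{-N}f^*$. Since $L^2x\ge1$ on the support, (B1) follows.

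**Proof of (a).** On the discs, $\arg q$ is close to $-\pi/2$ and $|q|^2\asymp\lambda x$. Thus $F^*\lesssim m_0(\lambda x)$ and $(1-F)^*\lesssim m_1(\lambda x)$. From (11), (A1) and (A4),
$$
\mathcal R^*,\ g^*\lesssim(1+\omega x)^{-N},\qquad\mathcal E^*\lesssim\epsilon\,m_0(\lambda x)(1+\omega x)^{-N}.
$$
Note that $U-\mathcal R=(1-F)(\mathcal E-\mathcal R)$ and $(1+\omega x)(1+L^2x)\ge1+x/x_0$. By (B1), each quantity in (a) is then bounded by a constant times
$$
\int_0^\infty dx\,x^{d/2-2}m_j(\lambda x)(1+x/x_0)^{-N},\tag{B2}
$$
with $j=0,1,2$ respectively and an extra factor $\epsilon$ in the last case.

For $a\ge1$ we have $a^{-3/4}\le m_j(aw)/m_j(w)\le a^{1/2}$. Hence $I_j\gtrsim x_0^{d/2-1}m_j(\lambda x_0)$. Taking $N=d$, the part of (B2) with $x>Mx_0$ is $\lesssim I_j/M$ for every $M\ge1$. The case $M=1$ proves (a).

**Proof of (b).** The two quantities in (b) are also bounded by (B2), with $j=0,1$. Fix $M$ so that the range $x>Mx_0$ contributes at most $\eta I_j/2$. The remaining range contributes at most an $M$-dependent constant times
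$$
I_j\sup_{x\le\min(Mx_0,1/2)}(\mathcal R-g)^*(x).
$$
This supremum does not involve $\Lambda$ or $\epsilon$. It suffices to show that it tends to zero along every sequence of pairs $(s,\ell)$ that leaves all sets of the form $\mathcal K$.

Rotate the contour in (11) to $\mathcal C$. By (A4) and dominated convergence, we need only show that $R-e^{-2y\omega x'(1-x')}\to0$ at fixed $y\in\mathcal C$, for any accompanying sequence of points $x'$ in the discs. After passing to a subsequence there are three cases.

- If $s\to0$, every factor in (A3) tends to $1$, and so does the exponential.
- If $s$ has a finite positive limit and $\ell\to\infty$, then $x'\to0$. Both terms again tend to $1$, since $h(\sigma)\ne0$ for $\operatorname{Im}\sigma>0$.
- If $s\to\infty$, then $v=\omega x'$ is bounded, $\tau_1=yv/\log(2+s)\to0$ and $\operatorname{Im}\sigma\to\infty$. The ratio of $h$ functions tends to $1$. Moreover $\omega x'(1-x')=v+o(1)$, and
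$$
\sigma H(x')=yv\,\frac{\log\omega-\log v+O(1)}{\log(2+s)}=yv+o(1).
$$

This proves (b).

## C. Lower bounds on absorptive parts

We use the standard bound $|P_\ell'(z)|\le P_\ell'(1)=\ell(\ell+d-1)/d\le\ell^2$. For even $\ell$ it gives
$$
P_\ell\ge1-4L^2\xi .\tag{C1}
$$

**Gaussians.** For $\tau\ge0$, the function $e^{-\tau\xi}=e^{-\tau/4}e^{\tau z^2/4}$ has nonnegative Taylor coefficients in $z$. By (6), $\langle e^{-\tau\xi}\rangle_\ell\ge0$. For $\tau\ge1$, the two terms of (C1) integrate against $\xi^{d/2-1}e^{-\tau\xi}$ to quantities of size $\tau^{-d/2}$ and $L^2\tau^{-d/2-1}$. Hence there is a constant $C_1\ge1$ such that
$$
\langle e^{-\tau\xi}\rangle_\ell\gtrsim\tau^{-d/2}\qquad\text{for }\tau\ge C_1L^2 .\tag{C2}
$$

**Proof of (c).** The beta integral gives
$$
F=\frac2\pi\int_1^\infty \frac{da}{\sqrt{a-1}\,(a+q)^{2}} .
$$
At $q=-i\sqrt w$, this yields
$$
\frac{\operatorname{Im}F}{w}=\frac4\pi\int_1^\infty\frac{a\,da}{\sqrt{a-1}}\,\frac{1}{\sqrt w\,(a^2+w)^2}=\int_0^\infty d\tau\,\mu(\tau)e^{-\tau w},
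$$
where
$$
\mu(\tau)=\frac{4}{\pi^{3/2}}\int_1^\infty\frac{a\,da}{\sqrt{a-1}}\int_0^\tau dv\,\frac{v\,e^{-a^2v}}{\sqrt{\tau-v}}>0 .
$$
The inner integral is $\gtrsim\tau^{-1/2}\min(\tau^2,a^{-4})$. For $\tau\ge1$, the range $a\le2$ gives $\mu\gtrsim\tau^{-1/2}$. For $\tau\le1$, the range $a\le2\tau^{-1/2}$ gives $\mu\gtrsim\tau^{3/4}$. Thus $\mu(\tau)\gtrsim m_2(1/\tau)$.

Setting $w=\lambda\xi$ and using (11),
$$
\operatorname{Im}\langle Fg/\xi\rangle_\ell=\int_0^\infty d\tau\,\mu(\tau/\lambda)\int_1^\infty dy\,\phi(y)\,\big\langle e^{-(\tau+2y\omega)\xi}\big\rangle_\ell .
$$
The integrand is nonnegative. We keep only $y\le2$ and $\tau\ge C_1/x_0$, where (C2) applies and $\tau+2y\omega\le5\tau$. With $x=1/\tau$,
$$
\operatorname{Im}\langle Fg/\xi\rangle_\ell\gtrsim\int_0^{x_0/C_1}dx\,x^{d/2-2}m_2(\lambda x)\gtrsim I_2 .
$$

**High levels.** For $x\le1/(2n)$, the product (7) gives
$$
e^{-2nx(1+\log n)}\le\rho_n\le1 .
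$$
For $1/(2n)\le x\le1/2$, Eq. (A2) gives
$$
|\rho_n|=\frac{|\sin\pi nx|}{\pi}\,\frac{\Gamma(nx)\Gamma(n-nx)}{\Gamma(n)}\lesssim x^{nx}\lesssim x^{1/2}\,2^{-nx}.
$$
Also $|\rho_n(1-x)|=|\rho_n(x)|$.

Now consider $\langle\rho_n^2\rangle_\ell$ and $\langle(1-x)\rho_n\rangle_\ell$ for even $\ell$ and $n\ge4L^2$. The middle range $1/(2n)\le x\le1-1/(2n)$ contributes $O(n^{-(d+1)/2})$ to each. In the two end ranges, $P_\ell\ge1/2$ by (C1). The forward end contributes $\gtrsim(n\log n)^{-d/2}$ to each. The backward end contributes a positive amount to the first and $O(n^{-d/2-1})$ to the second. Hence there is an $n_0$, depending only on $D$, such that
$$
\langle\rho_n^2\rangle_\ell,\ \ \langle(1-x)\rho_n\rangle_\ell\ \gtrsim(n\log n)^{-d/2}\qquad\text{for }n\ge\max(n_0,4L^2).\tag{C3}
$$
The same bounds give $\langle|\rho_n|\rangle_0\lesssim n^{-d/2}$.

Equations (10) and (C3) also show why the form factor is needed. With $K=1$ they give $\operatorname{Im}a_0\gtrsim Gs/(\log s)^{d/2}$ at large $s$, which violates unitarity for every $G>0$.

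## D. Second-sheet resonances

For $0<s<1$, Eq. (A5) with $\psi=K$ gives
$$
\langle U/\xi\rangle_\ell=\int_{\bar{\mathcal C}}dy\,\phi\,\langle KR/\xi\rangle_\ell+\frac{2\pi i}{s}\sum_{n\ge1}n\,\phi(n/s)\,\big\langle\rho_n^2\,K(n/s,q)\big\rangle_\ell .\tag{D1}
$$
We continue this formula into $-\pi/8<\arg s<0$, with $q=-is^{3/2}\sqrt\xi/\Lambda^3$. The variable $q$ stays away from the negative real axis. On $\bar{\mathcal C}$, $ys$ lies in the open fourth quadrant, where $R$ has no poles. The first term is therefore holomorphic.

In the sum, $\arg c(n/s)\to-2\arg s\in(0,\pi/4)$ as $n\to\infty$. Thus (A1) holds for large $n$, and the Gaussian in $\phi$ gives locally uniform convergence. The only singularities are the poles of $\phi(n/s)$ at $s=n/y_*$. They lie in the sector because $\arg y_*<\arctan(1/3)<\pi/8$.

Since $c(y_*)=0$, we have $K(y_*,q)=1$ for all $q$. The pole term is therefore
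$$
\Big(2\pi i\operatorname*{Res}_{y_*}\phi\Big)\,\frac{n\,\langle\rho_n^2\rangle_\ell}{n-y_*s}.
$$
By (7), this is a constant multiple of the tree-level pole term with slope $y_*$. The polynomial $\rho_n^2$ has degree exactly $2n-2$, which completes the proof of Theorem 1.

## E. Unitarity of the smeared Veneziano amplitude

Here the implied constants may depend on $p$ and $\beta$, but not on $C$. We use the ray $\mathcal C$ with $\tan\vartheta=\min(\gamma/(2y_0),1/6)$, so that the wedge avoids the poles of $\varphi$.

**Upper bound.** The reflection formula and (A2) give
$$
W=\frac{e^{-\sigma H(x)}}{\sigma\xi}\,\frac{k(\tau_1)k(\tau_2)}{k(\sigma)}\left[1+\frac{x\sin\pi\tau_1+(1-x)\sin\pi\tau_2}{\sin\pi\sigma}\right].
$$
This decays exponentially in $|y|$ at fixed angle, away from the poles, which justifies the contour deformations of Appendix A.

On the discs, the ratio of $k$ functions is $\lesssim(1+|\sigma|x)^{1/2}$. The bracket is bounded for $|\sigma|\le1/2$. Otherwise it is $\lesssim(1+1/r)e^{\pi\delta|\sigma|x}$, because $|\operatorname{Im}\tau_{1,2}|\le\operatorname{Im}\sigma+\delta|\sigma|x$ and $|\sin\pi\sigma|\ge\sinh(\pi\operatorname{Im}\sigma)$. Since $H(x)\ge x\log2$ and $\cos\vartheta\,\log2>1/2$, a small $\delta$ gives
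$$
W^*(x)\lesssim(1+1/r)\,\frac{e^{-sx/2}}{|y|\,sx}.
$$
The function $(1+1/r)|\varphi/y|$ is integrable on $\mathcal C$ for $\beta,p>0$. Equation (B1) then yields
$$
|\langle\mathcal M\rangle_\ell|\lesssim C\,s^{-1}(s+L^2)^{1-d/2}.\tag{E1}
$$

**Lower bound.** Near $ys=n$ we have $V(ys,yt)\simeq(1-x)\rho_n/(n-ys)$, and $V(ys,yu)$ contributes equally to even partial waves. The argument leading to (A5) gives
$$
\operatorname{Im}\langle\mathcal M\rangle_\ell=\frac{2\pi}{s}\sum_{n>s}\varphi(n/s)\,\langle(1-x)\rho_n\rangle_\ell .
$$
The sum commutes with the projection because $\langle|\rho_n|\rangle_0\lesssim n^{-d/2}$. Every term is nonnegative, by (6), (8) and $1-x=(1+z)/2$.

Set $n_1=\lceil n_0+2s+4L^2\rceil\asymp s+L^2$, and keep only the terms with $n_1\le n\le2n_1$. For these, $\varphi(n/s)\gtrsim C(s/n)^p$ and (C3) applies. Therefore
$$
\operatorname{Im}\langle\mathcal M\rangle_\ell\gtrsim C\,s^{p-1}\,n_1^{1-p-d/2}(\log n_1)^{-d/2}.\tag{E2}
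$$
Combining (5), (E1) and (E2),
$$
Q_\ell(s)\lesssim C\Big(\frac{s}{n_1}\Big)^{D/2-3-p}\,\frac{(\log n_1)^{d/2}}{n_1}.
$$
Since $s\le n_1$ and $p\le D/2-3$, the right-hand side is at most a constant times $C$, uniformly in $s$ and $\ell$. This proves Theorem 2.
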